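\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Optimal bounds for unbalanced spanning subgraphs\\ of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a fraction $d$ of the edges of a large complete graph have label $+1$. We study the largest constant $c_{d,\Delta}$ such that every spanning subgraph $G$ of maximum degree at most $\Delta$ has a copy in which at least $(c_{d,\Delta}-o(1))m(G)$ edges have label $+1$. We determine $c_{d,\Delta}$ for every $\Delta$ if $d\leq \frac12$, and for every sufficiently large $\Delta$ if $\frac12<d<1$. In particular,
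$$c_{\frac12,\Delta}=\frac12+\frac{\sqrt2-1}{2\Delta}-\frac{\theta(1-\theta)}{\Delta(\Delta+1)},$$
where $\theta$ is the fractional part of $(\Delta+1)/\sqrt2$. This solves a problem of Bessy, Pardey, Picasarri-Arrieta, and Rautenbach.
\end{abstract}

\section{Introduction}

Consider a labeling $c:E(K)\to\{\pm1\}$ of the complete graph $K$ on $[n]$, and call an edge a {\it plus-edge} or a {\it minus-edge} according to its label. A spanning subgraph $G$ of $K$ has $m(G)$ edges, of which $m^+(G)$ are plus-edges. Its image under a permutation $\pi\in S_n$ is denoted by $G_\pi$. If the plus-edges have density $d$, then a random $\pi$ gives $\E[m^+(G_\pi)]=d\,m(G)$. We are interested in how much better the best $\pi$ is, that is, in
$$c_{d,\Delta}=\liminf_{n\to\infty}\ \min_{c,G}\ \max_{\pi\in S_n}\frac{m^+(G_\pi)}{m(G)},$$
where the minimum is over all $c$ with $m^+(K)\geq d\binom n2$ and all $G$ with $1\leq\Delta(G)\leq\Delta$. We write $c_\Delta$ for $c_{1/2,\Delta}$.

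The main theorem of Bessy, Pardey, Picasarri-Arrieta, and Rautenbach \cite{bppr} gives
\begin{equation}\label{eold}
c_{d,\Delta}\geq d+\frac{\min\left\{(1-\sqrt{1-d})^2,\ \sqrt d-d\right\}}{2\Delta+1},
\end{equation}
with an error term $O(1/n)$ for finite $n$. For balanced labelings they obtain $\frac{3-2\sqrt2}{4\Delta+2}\leq c_\Delta-\frac12\leq\frac1{2\Delta}$. They deduce $c_1=2-\sqrt2$ from the matching theorem of Erd\H{o}s and Gallai \cite{erga}, suggest that $c_2=c_1$, and ask for the values $c_\Delta$. For Hamiltonian cycles they reach the fraction $2-\sqrt2\approx0.586$, and for triangle factors approximately $0.561$.

More is known if a surplus of either label is accepted. Christoph, Gishboliner, and Krivelevich \cite{cgk} found the optimal constants for clique factors and $2$-factors in that setting, and showed that $\Delta$-regular graphs have copies of discrepancy $\Omega(\sqrt\Delta\,n)$. Their theorems prescribe neither the density nor the label in surplus, and so they do not determine $c_{d,\Delta}$.

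The following construction, versions of which appear in \cite{bppr,cgk}, turns out to be extremal. Throughout, let $r=\Delta+1$. For $t\in[0,1]$, let $k=\lfloor rt\rfloor$, $\theta=rt-k$,
$$b(t)=t(1-t)-\frac{\theta(1-\theta)}{r},\qquad\mbox{and}\qquad
g(t)=\frac{k(k-1+2\theta)}{r\Delta}=t^2-\frac{b(t)}{\Delta}.$$
Thus $g$ is the convex piecewise linear function with $g(k/r)=\binom k2/\binom r2$. Let the minus-edges contain a clique of order $\sqrt{1-d}\,n-O(1)$, and let $G$ consist of $\lfloor n/r\rfloor$ copies of $K_r$ and isolated vertices. By Jensen's inequality, every $G_\pi$ has at least $(g(\sqrt{1-d})-o(1))m(G)$ minus-edges. Hence
\begin{equation}\label{eupper}
c_{d,\Delta}\leq f_\Delta(d):=1-g\left(\sqrt{1-d}\right)=d+\frac{b(\sqrt{1-d})}{\Delta}.
\end{equation}

\begin{theorem}\label{t1}
Let $\Delta$ be a fixed positive integer. If $m^+(K)\geq d\binom n2$ and $G$ is a spanning subgraph of $K$ with $\Delta(G)\leq\Delta$, then some $\pi\in S_n$ satisfies
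$$m^+(G_\pi)\geq\left(\min\left\{f_\Delta(d),\ d+\frac{(\sqrt2-1)(1-d)}{\Delta}\right\}-o(1)\right)m(G),$$
where $o(1)$ tends to $0$ as $n\to\infty$, uniformly in $d$, $c$, and $G$. In particular, $c_{d,\Delta}=f_\Delta(d)$ for every $d\leq\frac12$ and every $\Delta$.
\end{theorem}

The last assertion holds because $b(t)\leq t(1-t)\leq(\sqrt2-1)t^2$ for $t\geq1/\sqrt2$. Since $b(t)\geq\frac12\min\{t,1-t\}^2$ and $\sqrt d-d\leq\frac{1-d}2$, Theorem \ref{t1} improves (\ref{eold}) for all $d\in(0,1)$ and all $\Delta$.

\begin{corollary}
If $\theta$ is the fractional part of $(\Delta+1)/\sqrt2$, then
$$c_\Delta=\frac12+\frac{\sqrt2-1}{2\Delta}-\frac{\theta(1-\theta)}{\Delta(\Delta+1)}.$$
In particular, $c_2=2-\sqrt2$ and $c_3=\frac32-\frac{2\sqrt2}3\approx0.557$.
\end{corollary}

This also corrects the remark in \cite{bppr} that the above construction yields $c_3\leq1-\frac{\sqrt2}{3}\approx0.53$. Placing two or three vertices of the clique in every $K_4$ gives the larger value stated here.

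Our second result shows that (\ref{eupper}) is tight at every density once $\Delta$ is large.

\begin{theorem}\label{t2}
For every $d_0<1$, there is some $\Delta_0$ such that $c_{d,\Delta}=f_\Delta(d)$ for all $d\leq d_0$ and all $\Delta\geq\Delta_0$.
\end{theorem}

Some restriction of this kind is necessary. If $1-\frac1{r^2}\leq d<1$, then $f_\Delta(d)=1$, while a clique of plus-edges and a regular graph $G$ show that $c_{d,\Delta}\leq\sqrt d$.

The proofs are in the next section. We pass to a weighted reduced graph and consider a worst choice of weights. Planting a few random stars in $G$ yields inequalities that these weights must satisfy. The inequalities force the reduced graph to resemble the extremal construction, and then a direct embedding is possible.

\section{Proofs}

For $\Delta=1$, the Erd\H{o}s--Gallai theorem gives the fraction $\min\{2-2\sqrt{1-d},\sqrt d\}-o(1)$, which implies Theorem \ref{t1}. From now on, let $\Delta\geq2$, and let $G$ always denote a graph of maximum degree at most $\Delta$. Its order is $n(G)$ and its number of triangles is ${\rm tr}(G)$. We write
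$$q=1-d,\qquad p=\sqrt q,\qquad a=1-p,\qquad \lambda=\sqrt2-1.$$
We have $b(t)=b(1-t)$, and $g(t)\geq2t-1$ gives $b(p)\leq\Delta a^2$. For $k\leq rp\leq k+1$ with $0\leq k\leq\Delta$, we have $b(\sqrt q)=\Delta q-2k\sqrt q+k(k+1)/r$. It follows that $b(\sqrt q)/q$ is non-increasing in $q$, and that both one-sided derivatives satisfy
\begin{equation}\label{eder}
\max\left\{-1,-\frac{\Delta a}p\right\}\leq\frac{\partial}{\partial q}\,b(\sqrt q)\leq\frac{b(p)}q\leq\frac ap.
\end{equation}

Let $P$ be a finite simple graph on a set $\Omega$, whose elements we call {\it types}. We identify $P$ with its adjacency matrix and with the associated bilinear form. Let $H(x,y)=1-P(x,y)$, so that $H(x,x)=1$. For a probability distribution $\mu$ on $\Omega$, let $d(\mu)=P(\mu,\mu)$. We write $\one_x$ for the point mass at $x$, $\mu|_X$ for the restriction of $\mu$ to $X$, and $\mu_X=\mu|_X/\mu(X)$.

The {\it value} of a random map $\varphi:V(G)\to\Omega$ is $\E\sum_{uv\in E(G)}P(\varphi(u),\varphi(v))$. A family of such maps, one for each $G$, is {\it admissible} for $\mu$ if
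\begin{enumerate}[(a)]
\item every $\varphi(v)$ has distribution $\mu$, and
\item ${\rm Var}\,|\varphi^{-1}(x)|\leq L\,n(G)$ for all $x\in\Omega$, with $L$ independent of $G$.
\end{enumerate}
Condition (b) holds for {\it local} constructions, in which $\varphi(v)$ is a function of independent random choices made at vertices within bounded distance of $v$. Let $\Psi(\mu)$ be the supremum of all $t$ for which some admissible family has value at least $t\,m(G)$ for every $G$.

Independent types show that $\Psi(\mu)\geq d(\mu)$. Changing the types independently according to an optimal coupling of $\mu$ and $\mu'$ turns an admissible family for $\mu$ into one for $\mu'$. Hence $|\Psi(\mu)-\Psi(\mu')|\leq\|\mu-\mu'\|_1$.

The first lemma is a routine application of the regularity method. Random maps to a reduced graph are combined with the same blow-up lemma in \cite{liya}, for instance.

\begin{lemma}\label{ltransfer}
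Let $F:[0,1]\to[0,1]$ be continuous and non-decreasing, and suppose that
\begin{equation}\label{egoal}
\Psi(\mu)\geq F(d(\mu))\quad\mbox{for all $P$ and $\mu$.}
\end{equation}
If $m^+(K)\geq d\binom n2$ and $n(G)=n$, then $m^+(G_\pi)\geq(F(d)-o(1))m(G)$ for some $\pi\in S_n$, uniformly in $d$, $c$, and $G$.
\end{lemma}

\begin{proof}
We may assume that $m(G)\geq n/4$. Indeed, we can remove the isolated vertices of $G$, apply the statement to as many disjoint copies of the rest as fit on $n$ vertices, and keep the best copy.

We use the following case of \cite[Lemma 7.1]{abhkp}, in which all buffer vertices are isolated. For all $\Delta$ and $\xi>0$, there is some $\varepsilon>0$ such that the following holds for every $k$ and all sufficiently large $N$. Let $P$ be a graph on $[k]$, and let $V_1,\ldots,V_k$ be disjoint sets of $N$ vertices of a host graph such that $(V_i,V_j)$ is $\varepsilon$-regular of density at least $\xi$ for all $ij\in E(P)$. Then the host contains every graph of maximum degree at most $\Delta$ that has a homomorphism to $P$ with all fibers of size at most $(1-\xi)N$.

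Fix $\xi>0$, and take such an $\varepsilon\leq\xi$. Apply Szemer\'edi's regularity lemma to the graph of plus-edges, obtaining a bounded number $k\geq1/\xi$ of parts of size $N$. Let $P$ record the regular pairs of density at least $\xi$, and let $\mu$ be uniform. Then $d(\mu)\geq d-O(\xi)$. Only finitely many graphs $P$ can occur, so the constant in (b) can be chosen uniformly. By Chebyshev's inequality, for large $n$, some map $V(G)\to[k]$ has all fibers of size at most $(1+\xi)n/k$ and sends at least $(F(d(\mu))-\xi)m(G)$ edges to edges of $P$.

Delete the other edges of $G$, and delete $O(\xi n)$ vertices so that all fibers have size at most $(1-\xi)N$. Embed what remains into the plus-edges, and extend the embedding to a bijection. The deleted vertices cost $O(\xi\Delta\,m(G))$ edges. As $\xi$ is arbitrary, the lemma follows.
\end{proof}

We will prove (\ref{egoal}) for functions $F(d)=d+\eta(1-d)/\Delta$, where $\eta$ is non-negative and Lipschitz. If (\ref{egoal}) fails for some $P$, choose $\mu$ minimizing $\Psi(\mu)-F(d(\mu))$, and delete the types of measure $0$. We call $(P,\mu)$ a {\it worst pair}, and abbreviate
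$$d=d(\mu),\qquad \eta=\eta(q),\qquad \gamma=\eta/\Delta,\qquad e(x)=P(\one_x,\mu).$$
Thus $d\leq\Psi(\mu)<d+\gamma$, and in particular $\eta>0$.

A {\it pattern} is a triple $(j,\nu_0,\nu_1)$, where $j\in\{1,\Delta\}$ and $\nu_0,\nu_1$ are distributions on $\Omega$. It describes a star with $j$ leaves whose types are independent, with distribution $\nu_0$ at the center and $\nu_1$ at the leaves. With $e_i=P(\nu_i,\mu)$, let
\begin{align*}
R&=j\big(P(\nu_0,\nu_1)-e_0-e_1+d+\gamma\big)-(j+1)\eta,\\
S&=(d-e_0)+j(d-e_1),\\
Q&=P(\nu_1,\nu_1)-2e_1+d+\gamma\ \mbox{ if $j=\Delta$,}\qquad\mbox{and}\qquad Q=0\ \mbox{ if $j=1$.}
\end{align*}

\begin{lemma}\label{lplant}
Let $(P,\mu)$ be a worst pair. Consider a distribution on finitely many patterns with averages $\bar R$, $\bar S$, and $\bar Q\geq0$. For small $\varepsilon>0$, there is an admissible family for $\mu$ of value at least
$$\left(\Psi(\mu)+\frac{2\varepsilon\bar R+\eta(q-2\varepsilon\bar S)-\eta(q)}{\Delta}-O(\varepsilon^2)\right)m(G)+3\varepsilon\bar Q\,{\rm tr}(G),$$
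where the implied constant is independent of $G$.
\end{lemma}

\begin{proof}
Let $G^*$ be a $\Delta$-regular graph containing $G$. Independently with probability $\varepsilon$, each vertex of $G^*$ draws a pattern, chooses $j$ uniformly random neighbors as leaves, and proposes types to itself and to these leaves according to the pattern. A vertex that receives proposals accepts a uniformly random one, and is called {\it planted}.

By regularity, the probability $\nu(x)$ that a vertex is planted with type $x$ depends neither on the vertex nor on $G$. Since $\mu$ has full support, $\mu'=(\mu-\nu)/(1-\nu(\Omega))$ is a distribution for small $\varepsilon$, and $d(\mu')=d+2\varepsilon\bar S+O(\varepsilon^2)$. Therefore
$$F':=F(d(\mu'))=d+\gamma+2\varepsilon\bar S+\frac{\eta(q-2\varepsilon\bar S)-\eta(q)}\Delta+O(\varepsilon^2).$$
With $\zeta=d+\gamma-\Psi(\mu)>0$, the choice of $\mu$ gives $\Psi(\mu')\geq F'-\zeta$.

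On the subgraph $G'$ of $G$ induced by the unplanted vertices, use, with fresh randomness, an admissible family for $\mu'$ of value at least
$$(F'-\zeta-\varepsilon^2)m(G')\geq F'm(G')-(\zeta+\varepsilon^2)m(G).$$
The combined map satisfies (a). Given the planting, each fiber size has variance $O(n(G))$, and its conditional mean is a sum of bounded variables that are local in $G^*$. This gives (b).

Apart from the loss $(\zeta+\varepsilon^2)m(G)$, an edge $uv$ contributes $F'$ if neither end is planted, $e(x)+O(\varepsilon)$ if just one end is planted and has type $x$, and $P(x,y)$ if both are planted and have types $x,y$. Up to an expected error $O(\varepsilon^2)$, this contribution is
$$F'+\sum_{\text{planted ends}}\big(e(x)-F'\big)+\one_{\{\text{both ends planted}\}}\big(P(x,y)-e(x)-e(y)+F'\big).$$
The sum has expectation $-2\varepsilon(\bar S+(\bar j+1)\gamma)+O(\varepsilon^2)$. Up to events of probability $O(\varepsilon^2)$, both ends are planted in one of two ways. Either one is a center and the other its leaf, which for a given pattern has probability $2\varepsilon j/\Delta$, or a common neighbor is a center with $j=\Delta$. If $u$ and $v$ have $n_{uv}$ common neighbors in $G^*$, the expected contribution is thus
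$$F'-2\varepsilon\bar S+\frac{2\varepsilon\bar R}\Delta+\varepsilon n_{uv}\bar Q+O(\varepsilon^2).$$
Since $\sum_{uv\in E(G)}n_{uv}\geq3\,{\rm tr}(G)$, the lemma follows.
\end{proof}

We need three further simple tools.

First, Hall's theorem has the following consequence. Suppose that a relation between two finite probability spaces relates each point of the first to a set of measure at least $t$, and each point of the second to a set of measure at least $1-t$. Then some coupling of the two spaces is supported on the relation.

Second, fix a partition of $V(G)$ into $r$ independent sets, called the {\it schedule}. Go through these sets in order, giving each vertex a uniformly random color from $[r]$ not yet used on its neighbors. This defines a local random proper coloring $\chi$ whose distribution is invariant under permutations of $[r]$. For $\alpha\in[0,1]$, let $\tau_i=\min\{1,\max\{0,r\alpha-i+1\}\}$. If each vertex $v$ is independently put into a set $T$ with probability $\tau_{\chi(v)}$, then
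\begin{equation}\label{esplit}
\PP[v\in T]=\alpha\qquad\mbox{and}\qquad\PP[u,v\in T]=g(\alpha)\quad\mbox{for every }uv\in E(G).
\end{equation}

Third, let $\Omega=C\cup A$ be a partition with $C$ independent in $P$, and write
$$\rho=\mu(C),\quad\alpha=\mu(A),\quad h=H(\mu_C,\mu_A),\quad h'=H(\mu_A,\mu_A),$$
so that $q=\rho^2+2\rho\alpha h+\alpha^2h'$. Let $T$ be a random set containing each vertex with probability $\alpha$. Give the vertices independent types, with distribution $\mu_A$ on $T$ and $\mu_C$ elsewhere. If $\PP[u,v\in T]=\alpha^2-t$, then neither vertex is in $T$ with probability $\rho^2-t$, and so
\begin{equation}\label{ecost}
\E\,H(\varphi(u),\varphi(v))=q-t(1-2h+h').
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\eta(q)=\min\{b(\sqrt q),\lambda q\}$. By Lemma \ref{ltransfer}, it suffices to prove (\ref{egoal}), so suppose that $(P,\mu)$ is a worst pair. Since $\eta>0$, we have $0<q<1$. Note that $\eta(q)/q$ is non-increasing, and that
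\begin{equation}\label{ebasic}
\eta\leq ap,\qquad\gamma\leq a^2,\qquad2\eta+\gamma\leq2ap+a^2=d,\qquad\ell:=\frac\eta q\leq\min\left\{\lambda,\frac ap\right\}.
\end{equation}
Let
$$\delta=\min_{x\in\Omega}e(x),\qquad s=\min_{xy\in E(P)}\big(e(x)+e(y)\big),\qquad w=\frac{d+\eta+\gamma}2.$$
Since $\eta+\gamma\leq\frac32\lambda q<q$, we have $w<\frac12$.

\begin{claim}\label{c1}
$\delta+\frac s2\geq2w$ and $\delta(1-w)\geq w(1+w-s)$. Furthermore, $\delta>0$.
\end{claim}

\begin{proof}
Consider the finitely many patterns $(j,\one_x,\one_y)$ with $Q\geq0$. For every distribution on them, Lemma \ref{lplant} with $\varepsilon\to0$ and the definition of $\Psi$ give $\bar R\leq\kappa\bar S$ for one of the two one-sided derivatives $\kappa$ of $\eta$ at $q$. By the minimax theorem, a single $\kappa$ between these derivatives satisfies
\begin{equation}\label{ekappa}
R\leq\kappa S\quad\mbox{for all these patterns.}
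\end{equation}
By (\ref{eder}), we have $\max\{-1,-\Delta a/p\}\leq\kappa\leq\ell$. Let $t=1/(1-\kappa)$, so that $\frac12\leq t\leq t^*:=1/(1-\ell)$.

Applying (\ref{ekappa}) to $(1,\one_x,\one_y)$ for the edges $xy$ of $P$ gives
$$s\geq s(t):=2d+t(q-2\eta+\gamma),$$
where $q-2\eta+\gamma>0$.

Next, suppose that $e(y)=0$ for some $y$. For $(\Delta,\one_y,\one_y)$, inequality (\ref{ekappa}) reads $\Delta(d-\eta)\leq\kappa rd$, and hence
\begin{equation}\label{eiso}
1\leq\frac r\Delta\,\ell+\frac{\ell}{z(2+z)},\qquad\mbox{where }z=\frac ap\geq\ell.
\end{equation}
If $\Delta\geq3$, the right side is at most $\frac43\ell+\frac1{2+\ell}\leq\frac43\lambda+\frac1{2+\lambda}=\frac73\lambda<1$. If $\Delta=2$, then $\ell\leq\min\{\lambda,2z^2\}$ by (\ref{ebasic}). Distinguishing $z\leq0.46$ and $z\geq0.46$ shows that the last term of (\ref{eiso}) is less than $\frac38$, while $\frac32\lambda<\frac58$. In both cases (\ref{eiso}) fails, so $\delta>0$.

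Now let $e(y)=\delta$, and let $x$ be a neighbor of $y$. If $\delta\leq\delta_0:=(d+\gamma)/2$, then $(\Delta,\one_x,\one_y)$ has $Q\geq0$, and (\ref{ekappa}) reads
$$(\Delta-\kappa)(1-e(x))+\kappa q+\Delta(1-\kappa)(d-\delta)\leq\Delta\eta.$$
The first term is non-negative, so in any case
$$\delta\geq\min\{\delta_0,\delta(t)\},\qquad\mbox{where }\ \delta(t):=d-t\left(\eta-\frac{\kappa q}\Delta\right)=d-t\eta+\frac{(t-1)q}\Delta.$$

Call a pair of reals {\it good} if it satisfies the first two inequalities of the claim in place of $(\delta,s)$. The good pairs form a convex set that is closed under increasing either coordinate. It remains to show that $(\delta_0,s(t))$ and $(\delta(t),s(t))$ are good.

For the former, it suffices to consider $(\delta_0,s(\frac12))$. By (\ref{ebasic}), we have $\delta_0+d\geq2w$, which gives the first inequality. For the second, note that $\delta_0\geq\frac23w$ and
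$$3s(\tfrac12)-1-5w=\tfrac12+2d-\tfrac{11}2\eta-\gamma\geq\tfrac12-\tfrac32\eta>0,$$
that is, $1+w-s(\frac12)<\frac23(1-w)$.

For the latter, first let $\kappa\leq0$. We assert that $\eta\leq ap+\kappa(q/\Delta-ap)$. If $q/\Delta\leq ap$, this follows from $\eta\leq ap$. Otherwise, $\kappa\geq-\Delta a/p$ shows that the right side is at least $\Delta a^2\geq\eta$. The assertion gives $\delta(t)\geq d-ap=a\geq\delta_0$, and so $(\delta(t),s(t))$ is good.

Finally, let $\kappa>0$. The pair $(\delta(1),s(1))$ is good, because $\delta(1)=d-\eta\geq a$. Both coordinates are affine in $t$, so it suffices to treat $t=t^*$. Here
$$s(t^*)=1+\delta(t^*),\qquad\delta(t^*)=\delta^*+t^*\gamma,\qquad w=w^*+\frac\gamma2,$$
where $\delta^*=1-\frac q{1-\ell}$ and $w^*=\frac{1-q(1-\ell)}2$. The two required inequalities become $1+3\delta(t^*)\geq4w$ and $\delta(t^*)\geq w^2$. As $t^*\geq1$, they follow if $1+3\delta^*-4w^*$ and $\delta^*-(w^*)^2$ are non-negative.

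For fixed $\ell$, both expressions are concave in $q$ and positive at $q=0$. By (\ref{ebasic}), we have $q\leq(1+\ell)^{-2}$, and at $q=(1+\ell)^{-2}$ they equal
$$\frac{1-2\ell-2\ell^3}{(1-\ell)(1+\ell)^2}\qquad\mbox{and}\qquad
\frac{\ell}{(1+\ell)^2}\left(1-\frac{\ell^2}{1-\ell}-\frac{\ell(3+\ell)^2}{4(1+\ell)^2}\right).$$
The functions $2\ell+2\ell^3$, $\frac{\ell^2}{1-\ell}$, and $\frac{\ell(3+\ell)^2}{4(1+\ell)^2}$ increase on $[0,\lambda]$, and their values at $\lambda$ are less than $0.98$, $0.3$, and $0.61$. Hence both expressions are positive.
\end{proof}

The next claim starts from the random embedding along a matching used in \cite{bppr}.

\begin{claim}\label{c2}
There is a partition $\Omega=C\cup A$ such that $C$ is independent in $P$, $0<\alpha<\frac12$, $h\leq\frac12$, and some coupling of $\mu_A$ and $\mu_C$ is supported on edges of $P$.
\end{claim}

\begin{proof}
Let $V$ be the maximum of $\E\,P(X,Y)$ over all couplings $(X,Y)$ of $\mu$ with itself. By Vizing's theorem, $G$ has a matching with at least $m(G)/r$ edges. Using independent optimal couplings on these edges and independent types elsewhere, we obtain $\Psi(\mu)\geq d+(V-d)/r$. Hence $V<d+r\gamma=2w<1$.

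By the weighted form of K\"onig's theorem, $V$ is the minimum of $\mu(U)+\mu(U')$ over all sets $U,U'$ such that $P(x,y)=1$ implies $x\in U$ or $y\in U'$. Equivalently, $V$ is the minimum of $2\mu(A)+\mu(B)$ over all partitions $\Omega=A\cup B\cup C$ in which all neighbors of $C$ lie in $A$. Take an optimal partition. Since $V<1$, the set $C$ is non-empty, and so $\alpha=\mu(A)\geq\delta>0$.

If $B$ is non-empty, then it contains an edge, as otherwise it could be moved to $C$. The ends of this edge have no neighbors in $C$, so $\alpha+\mu(B)\geq s/2$. Now $V\geq\delta+s/2\geq2w$, a contradiction. Thus $B=\emptyset$ and $\alpha<w$.

By optimality, every $x\in A$ has a neighbor $y\in C$. Since $e(y)\leq\alpha$, we have $e(x)\geq s-\alpha$. Using $s\leq2$ and Claim \ref{c1}, the non-neighbors of $x$ have $\mu_C$-measure at most
$$\frac{1+\alpha-s}{1-\alpha}\leq\frac{1+w-s}{1-w}\leq\frac\delta w\leq\frac\delta\alpha.$$
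On the other hand, the neighbors of every type in $C$ have $\mu_A$-measure at least $\delta/\alpha$. Hall's theorem gives the coupling, and $h\leq\min\{\delta/\alpha,1-\delta/\alpha\}\leq\frac12$.
\end{proof}

Let $\eta_0=\eta(\rho^2)=\min\{b(\rho),\lambda\rho^2\}$.

\begin{claim}\label{c3}
Every $G$ has a local random set $T$ of vertices such that $\PP[v\in T]=\alpha$ for every vertex $v$, $\PP[u,v\in T]\leq g(\alpha)$ for every edge $uv$, and every non-isolated vertex $v$ satisfies
\begin{equation}\label{edom}
\PP[v\notin T\mbox{ and $v$ has a neighbor in $T$}]\geq\eta_0/\rho.
\end{equation}
\end{claim}

\begin{proof}
Let $X$ be the set of non-isolated vertices whose neighbors all have the same color under $\chi$. Choose a maximal independent subset $I$ of $X$ greedily along the schedule. Given $\chi$, put the vertices into $T$ independently: a vertex $v\notin I$ with probability $\tau_{\chi(v)}$, and a vertex of $I$ whose neighbors have color $i$ with probability $\tau_{r+1-i}$.

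Condition on the unlabeled partition into color classes. This determines $I$, and the classes receive uniformly random distinct colors. Hence $\PP[v\in T]=\alpha$ for every $v$, and (\ref{esplit}) holds for the edges that avoid $I$.

An edge that meets $I$ lies in $T$ with probability $\omega=\frac1r\sum_i\tau_i\tau_{r+1-i}$. Since $\alpha<\frac12$, we have $\omega=0$ unless $\Delta$ is even and $\theta=r\alpha-\Delta/2$ lies in $(0,\frac12)$. In that case $\omega=\theta^2/r$, $g(\alpha)\geq\theta/r$, and $b(\rho)=\rho\alpha-\theta(1-\theta)/r$. In both cases, $\omega\leq g(\alpha)$ and $\alpha-\omega\geq b(\rho)/\rho$. This proves the bound for such edges, and it proves (\ref{edom}) for all vertices in $I$ or adjacent to $I$.

Every other non-isolated vertex $v$ has two neighbors of distinct colors, and none of these three vertices is in $I$. The numbers $1-\tau_i$ have mean $\rho$, so by Maclaurin's inequality all three vertices avoid $T$ with probability at most $\rho^3$. The probability in (\ref{edom}) is therefore at least $\rho-\rho^3$. For $\rho\geq\frac23$, this is at least $\alpha\geq b(\rho)/\rho$. For $\rho\leq\frac23$, it is at least $\frac59\rho\geq\lambda\rho$.
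\end{proof}

Give the vertices of $T$ independent types with distribution $\mu_A$. Every vertex outside $T$ that has neighbors in $T$ selects one of them, and draws its own type from the coupling of Claim \ref{c2}, conditioned on the type of the selected neighbor. The remaining vertices draw independent types from $\mu_C$. This construction is local and satisfies (a).

Given $T$, compare it with independent types. Edges with no end in $T$ still have $H=1$, because $C$ is independent. A selected edge has $H=0$ instead of expectation $h$. The ends of every other edge still have independent types. Now $g(\alpha)\leq\alpha^2-\eta_0/\Delta$, $1-2h+h'\geq0$, and $G$ has at least $2m(G)/\Delta$ non-isolated vertices. Thus (\ref{ecost}) and Claim \ref{c3} yield
$$\Delta\big(\Psi(\mu)-d\big)\geq\eta_0(1-2h+h')+\frac{2h\eta_0}\rho
=\eta_0\left(1+\frac{2\alpha h}\rho+h'\right)\geq\frac{\eta(\rho^2)}{\rho^2}\,q\geq\eta(q),$$
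where we used $\alpha\leq\rho$ and $\rho^2\leq q$. This contradicts $\Psi(\mu)<d+\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $q_0=(1-d_0)/2$ and
$$\eta(q)=\min\big\{b(\sqrt q),\ \max\{0,q/q_0-1\}\big\}.$$
Then $F(d)=f_\Delta(d)$ for $d\leq d_0$, and $F$ is non-decreasing for $\Delta\geq1/q_0$. By (\ref{eupper}) and Lemma \ref{ltransfer}, it suffices to prove (\ref{egoal}) for large $\Delta$.

Suppose that $(P,\mu)$ is a worst pair. We have $q>q_0$ because $\eta>0$, and $q<\frac12$ by the inequality (\ref{egoal}) established in the previous proof. Below, constants depend only on $d_0$, and $o(1)$ refers to $\Delta\to\infty$, uniformly in $(P,\mu)$ and in the types considered. By (\ref{eder}), the Lipschitz constant of $\eta$ is $O(1)$.

We first treat graphs with few triangles, which are also known to have large cuts \cite{aks}. The square-root gain from choosing between two host vertices is the mechanism behind the switchings in \cite{cgk}.

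\begin{claim}\label{c4}
There is a constant $\beta>0$ such that, for large $\Delta$, every $G$ with ${\rm tr}(G)\leq\beta\Delta\,m(G)$ has a local random map satisfying (a) of value at least $(d+\frac1\Delta)m(G)$.
\end{claim}

\begin{proof}
Let $X_1,\ldots,X_J,X_1',\ldots,X_J',y,y'$ be independent with distribution $\mu$, and let
$$Z_i=P(X_i,y)-P(X_i,y')-P(X_i',y)+P(X_i',y').$$
The theorem of Ahlswede and Katona \cite{ahka}, applied to blow-ups of $P$, states that $\E[e(y)^2]\leq\max\{d^{3/2},\,q^{3/2}+2d-1\}$. Hence
$$\E[Z_i^2]=4\left(d-2\E[e(y)^2]+d^2\right)\geq4\min\left\{\sqrt d-d,\sqrt q-q\right\}^2,$$
which is at least a positive constant.

Let $Y=y$ if $\sum Z_i>0$, let $Y=y'$ if $\sum Z_i<0$, and toss a fair coin otherwise. Exchanging $X_i$ and $X_i'$ changes the sign of $Z_i$ only. Therefore $Y$ has distribution $\mu$, and Khintchine's inequality together with $|Z_i|\leq2$ gives, for $J\geq1$,
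\begin{equation}\label{eroot}
\E\sum_{i=1}^JP(X_i,Y)-Jd=\frac14\E\Big|\sum Z_i\Big|\geq\frac1{4\sqrt2}\E\sqrt{\textstyle\sum Z_i^2}\geq\frac{\E\sum Z_i^2}{8\sqrt{2J}}\geq\beta_1\sqrt J
\end{equation}
for a constant $\beta_1>0$.

Let $j$ be a large constant. Declare each vertex of $G$ active or passive by a fair coin. Passive vertices get independent types from $\mu$. Each active vertex marks each of its passive neighbors with probability $j/\Delta$, and then chooses its type $Y$ as above, the $X_i$ being the types of its $J$ marked neighbors.

For an active vertex $v$, the variable $J$ is binomial with mean $j\deg(v)/(2\Delta)$. Thus $\E[J^2]\leq(1+j)\E J$, and H\"older's inequality gives $\E\sqrt J\geq\E J/\sqrt{1+j}$. By (\ref{eroot}), the expected gain on the marked edges is at least
$$\frac{\beta_1j\,m(G)}{2\Delta\sqrt{1+j}}\geq\frac{2m(G)}\Delta$$
if $j$ is large enough. Given the marks, the ends of an unmarked edge have independent types unless they mark a common neighbor. The expected number of such edges is at most $3\,{\rm tr}(G)j^2/\Delta^2$, so $\beta=1/(3j^2)$ works.
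\end{proof}

\begin{claim}\label{c5}
There is some $\xi=O(1/\Delta)$ such that $H(z,z)\geq-\xi$ whenever $\mu+z$ is a distribution.
\end{claim}

\begin{proof}
Let $\nu=\mu+z$, and suppose that $H(z,z)<-\xi<0$. The pattern $(\Delta,\nu,\nu)$ has $Q=-H(z,z)+\gamma>\xi$, $R=\Delta Q-r\eta\geq-r$, and $|S|\leq r$. For sufficiently small $\varepsilon$, Lemma \ref{lplant} gives every $G$ with ${\rm tr}(G)>\beta\Delta\,m(G)$ a value of at least
$$\big(\Psi(\mu)+\varepsilon(3\beta\Delta\xi-O(1))\big)m(G).$$
If $\Delta\xi$ is a sufficiently large constant, this is at least $(\Psi(\mu)+\varepsilon)m(G)$. For all other $G$ we use Claim \ref{c4}. Since $d+1/\Delta>\Psi(\mu)$, this contradicts the definition of $\Psi$.
\end{proof}

\begin{claim}\label{c6}
There is an independent set $C$ of $P$ with $\mu(C)=p+o(1)$ and the following property. Call $(x,y)$ a defect if $H(x,y)=1$ and $x,y$ are not both in $C$. Then every type forms defects with a set of types of measure $o(1)$.
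\end{claim}

\begin{proof}
Let $N_x=\{y:H(x,y)=1\}$. For sets $U,U'$, write $H(U,U')=H(\mu|_U,\mu|_{U'})$, and similarly for $P$. If $U\subseteq N_x$, then Claim \ref{c5} with $z=\mu(U)\one_x-\mu|_U$ gives $P(U,U)\leq\xi$.

Starting with $\Omega_1=\Omega$, let $U_i$ be a set of largest measure $p_i$ among the sets $N_x\cap\Omega_i$, and let $\Omega_{i+1}=\Omega_i\setminus U_i$. Stop when all these sets have measure less than $\Delta^{-1/4}$, which takes at most $\Delta^{1/4}$ steps. Since $H(U_i,\Omega_i)\leq p_i^2$ and $H(U_i,U_i)\geq p_i^2-\xi$, we have $H(U_i,\Omega_{i+1})\leq\xi$. Consequently,
\begin{equation}\label{esq}
q\leq\sum p_i^2+o(1)\leq p_1\sum p_i+o(1).
\end{equation}
Write $\mu$ as the average of distributions $\mu_1,\ldots,\mu_r$, of which $\lfloor rp_i\rfloor$ are chosen as $\mu_{U_i}$ for each $i$. Drawing the type of $v$ from $\mu_{\chi(v)}$ shows that
$$p-q\geq\eta>\Delta(\Psi(\mu)-d)\geq\frac1r\sum_{i=1}^rH(\mu_i,\mu_i)-q\geq\sum p_i-q-o(1).$$
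With (\ref{esq}), this gives $p_1\geq p-o(1)$. Let $N=U_1$ and $\bar N=\Omega\setminus N$. Since $q\geq H(N,N)\geq p_1^2-\xi$, we have $\mu(N)=p+o(1)$ and $\mu(\bar N)>\frac14$. Moreover, $H$ agrees with the indicator of $N\times N$ outside a set of pairs of measure $o(1)$.

Fix a type $x$. If $|z_0|\leq\mu$ pointwise and $z_0(\Omega)=-\sigma\leq0$, then Claim \ref{c5} with $z=\sigma\one_x+z_0$ gives
\begin{equation}\label{etest}
\sigma^2+2\sigma z_0(N_x)+z_0(N)^2\geq-o(1).
\end{equation}
For $U\in\{N,\bar N\}$, let $\sigma=\frac18\min\{\mu(U\cap N_x),\mu(U\setminus N_x)\}$. If $\sigma>0$, take $z_0=\sigma(\mu_{U\setminus N_x}-\mu_{U\cap N_x}-\mu_{\bar N})$. Then $z_0(N)=0$ and $z_0(N_x)\leq-\sigma$, so (\ref{etest}) yields $\sigma=o(1)$. Thus $N_x$ contains almost all or almost none of $U$. Taking $z_0=-\mu|_{\bar N}$ instead gives $\mu(\bar N\cap N_x)\leq\frac12\mu(\bar N)+o(1)$. Hence, up to measure $o(1)$, every $N_x$ is either $N$ or empty.

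Let $C$ be the set of types of the first kind. It differs from $N$ by measure $o(1)$, which gives the statements on $\mu(C)$ and on defects. If $x,y\in C$ were adjacent in $P$, then $z=\frac12\mu(C)(\one_x+\one_y)-\mu|_C$ would satisfy $H(z,z)=-\frac q2+o(1)$, contradicting Claim \ref{c5}.
\end{proof}

Let $A=\Omega\setminus C$, use $\rho,\alpha,h,h'$ as in (\ref{ecost}), and let $D=q-\rho^2\geq2\rho\alpha h$. Let $M$ be a large constant integer, and consider a graph $G$ with ${\rm tr}(G)>\beta\Delta\,m(G)$.

Choose a maximal family of disjoint $M$-sets of vertices, called {\it blocks}, each spanning at least $\beta\binom M2$ edges. The blocks cover at least $\beta m(G)/\Delta$ vertices. Otherwise, more than $\frac12\beta\Delta\,m(G)$ triangles survive their removal. In the remaining graph, the neighborhood of some vertex of degree $k>0$ then spans at least $\frac34\beta\Delta k$ edges. This neighborhood has density at least $\beta$, and $k\geq\beta\Delta\geq M$, so by averaging it contains a further block. It follows that at least $\beta^2(M-1)m(G)/(2\Delta)$ edges lie within blocks.

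Choose $T$ as in (\ref{esplit}). We again use the distribution $\mu_A$ on $T$ and $\mu_C$ elsewhere, but we couple the types within each block so that no two of them form a defect. This can be done one vertex at a time by Hall's theorem. Indeed, by Claim \ref{c6}, every tuple of fewer than $M$ earlier types excludes new types of probability $o(1)$, and every new type excludes tuples of probability $o(1)$. Given $T$, the blocks and the remaining vertices are treated independently. The fiber sizes have conditional variance at most $M\,n(G)$, and their conditional means are affine in $|T|$. Thus the construction is admissible.

By (\ref{ecost}) and $b(\rho)\leq\rho\alpha$, an edge not within a block has
$$\E H\leq q-\frac{b(\rho)(1-2h)}\Delta\leq q-\frac{b(\rho)-D}\Delta.$$
An edge within a block has $\E H=g(\rho)=q-b(\rho)/\Delta-D$. The value of the map is therefore at least
$$\left(d+\frac{b(\rho)-D+\frac12\beta^2(M-1)D}\Delta\right)m(G).$$
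By (\ref{eder}), we have $b(p)\leq b(\rho)+D/\rho$, and $\rho\geq\sqrt{q_0}/2$ for large $\Delta$. Hence, for a sufficiently large constant $M$, the value is at least $(d+b(p)/\Delta)m(G)$. Together with Claim \ref{c4}, this gives $\Psi(\mu)\geq d+\gamma$, a contradiction.
\end{proof}

\section{Conclusion}

Our results leave $c_{d,\Delta}$ open when $d>\frac12$ and $2\leq\Delta<\Delta_0(d)$. For fixed $\Delta$, the formula $c_{d,\Delta}=f_\Delta(d)$ fails as $d$ approaches $1$, and it would be interesting to know where it first does so. Beyond that point, we expect the expansion of small vertex sets of $G$ to matter if $\Delta\geq3$.

Because we use the regularity lemma, our error term $o(1)$ is weaker than the term $O(1/n)$ in \cite{bppr}. We do not know whether Theorem \ref{t1} holds with an error $O(1/n)$ for fixed $\Delta$.

\begin{thebibliography}{9}
\bibitem{ahka} R. Ahlswede and G.O.H. Katona, Graphs with maximal number of adjacent pairs of edges, Acta Math. Acad. Sci. Hungar. 32 (1978) 97--120.
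\bibitem{abhkp} P. Allen, J. B\"ottcher, H. H\`an, Y. Kohayakawa, and Y. Person, Blow-up lemmas for sparse graphs, arXiv:1612.00622.
\bibitem{aks} N. Alon, M. Krivelevich, and B. Sudakov, MaxCut in $H$-free graphs, Combin. Probab. Comput. 14 (2005) 629--647.
\bibitem{bppr} S. Bessy, J. Pardey, L. Picasarri-Arrieta, and D. Rautenbach, Unbalanced spanning subgraphs in edge labeled complete graphs, arXiv:2107.09290.
\bibitem{cgk} M. Christoph, L. Gishboliner, and M. Krivelevich, Subgraph discrepancies in the complete graph, arXiv:2602.04069.
\bibitem{erga} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, Acta Math. Acad. Sci. Hungar. 10 (1959) 337--356.
\bibitem{liya} J. Lin and H. Yang, Packing sufficiently large graphs with one bounded maximum degree, arXiv:2612.05794.
\end{thebibliography}

\end{document}
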